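\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Compactness without bubbling]{Compactness of ALE scalar-flat K\"ahler surfaces\\ without bubbling analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Han--Viaclovsky compactness theorem for asymptotically locally Euclidean (ALE) scalar-flat K\"ahler metrics on a minimal surface. The proof rests on the maximum principle and a monotonicity inequality. It makes no use of the non-collapsing hypothesis, which is therefore redundant, as Han and Viaclovsky conjectured.
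\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{definition}
Fix $-2<\delta_0<-1$. A K\"ahler surface $(X,J,g_0)$ is \emph{ALE of rate $\delta_0$} if the complement of a compact set is identified with $(\RR^4\setminus\overline B)/\Gamma$ in such a way that
\[
|\partial^k(g_0-g_e)|\le C_k r^{\delta_0-k}\qquad\text{for all }k\ge0 .
\]
Here $B$ is a ball about the origin, $\Gamma\subset{\rm U}(2)$ is a finite group acting freely on $S^3$, $g_e$ is the Euclidean metric and $r=|x|$. The surface is \emph{minimal} if it contains no smooth rational curve of self-intersection $-1$.
\end{definition}

\begin{definition}
Let $\PP$ be the set of K\"ahler forms $\omega$ on $(X,J)$ with $\omega-\omega_0\in C^\infty_{\delta_0}(X,g_0)$. The \emph{K\"ahler cone} $\KK\subset H^2(X,\RR)$ consists of their de Rham classes.
\end{definition}

The weighted spaces are recalled in Section~\ref{notation}. We abbreviate scalar-flat K\"ahler to SFK. The purpose of this article is to prove the following.

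\begin{theorem}\label{main}
Let $(X,J,g_0)$ be a minimal ALE K\"ahler surface of rate $\delta_0$. Let $\omega_i\in\PP$ be SFK metrics whose classes $\kappa_i$ converge to a class $\kappa_\infty\in\KK$. Then there is an SFK metric $\omega_\infty\in\PP$ with $[\omega_\infty]=\kappa_\infty$ such that, along a subsequence, $\omega_i-\omega_\infty\to0$ in $C^{k,\alpha}_{\delta_0}(X,g_0)$ for all $k\ge0$ and $0<\alpha<1$.
\end{theorem}

This is the main theorem of Han--Viaclovsky \cite[Theorem~1.5]{HV}, except that they also assume a uniform bound $\Vol B_s(x,g_i)>vs^4$ for $0<s<1$. Their proof takes an orbifold limit using the theory of Tian--Viaclovsky \cite{TV} and identifies its birational type. It then rules out bubble trees with the help of theorems of Lempert and Laufer. None of these steps is needed here, since we estimate the forms $\omega_i$ directly on the fixed complex surface.

The proof has three parts. To each metric we attach the radius $R$ beyond which it is close to the background. In Section~\ref{one}, a pointwise inequality (Lemma~\ref{key}) and the maximum principle bound the metric in terms of $R$, away from the compact curves of $X$. In Section~\ref{two} we show that $R$ is bounded. Otherwise a blow-down converges to a metric on $\CC^2\setminus\{0\}$. A monotonicity inequality shows that its Lelong number vanishes, and this forces it to be Euclidean, contrary to the choice of $R$. In Section~\ref{three}, Lemma~\ref{key} is applied once more, near the compact curves. Minimality and the condition $\kappa_\infty\in\KK$ enter only there.

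We quote three results beyond linear elliptic theory and basic facts on surface singularities. These are the description of the complex surface $X$ from \cite{HRS,EV}, the interior $C^{2,\alpha}$ estimate for the complex Monge--Amp\`ere equation \cite{Wang}, and Demailly's inequality for Lelong numbers \cite{Demailly}. The description of $X$ is also used in \cite{HV}.

Theorem~\ref{main} removes the volume hypothesis from \cite[Corollary~1.7]{HV} as well.

\begin{corollary}
If $X$ is minimal and $g_0$ is SFK, then every class in $\KK$ contains an SFK metric belonging to $\PP$.
\end{corollary}

As in \cite[Section~6.1]{HV}, one runs the continuity method along a segment in $\KK$. Openness is \cite[Section~8]{HVdef}, and closedness is Theorem~\ref{main}.

\subsection{Related work}
Lemma~\ref{key} is modeled on the estimate of Chen--Cheng \cite{CC} for $e^{F/2}|\nabla F|^2$, where $e^F$ is the volume ratio. The cancellation produced by the exponent $1/2$ is theirs, and a related quantity appears in the toric work of Chen--Li--Sheng \cite{CLS}. Chen and Cheng finish with integral estimates, as does Liu \cite{Liu} in a recent proof using the Chern--Lu formula \cite{Lu}. Our modification is to add a potential to $F/2$, and to use the resulting twisting form itself as the reference metric. The error terms then combine into a square. We have not found this form of the inequality in the literature.

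Barriers with poles along exceptional curves go back to Tsuji \cite{Tsuji}. Plurisubharmonic weights of logarithmic growth which dominate the Ricci form of an ALE surface are used by Zhang--Zhou \cite{ZZ} for $L^2$ estimates. Lemma~\ref{mono} is in the spirit of Colding's monotonicity formulas \cite{Colding}. The Bochner formula for a function with constant Laplacian was applied to Ricci-flat ALE spaces by Biquard--Hein \cite{BH}. Finally, Yao \cite{Yao} has recently proved uniqueness of ALE SFK metrics in a given class; we do not use this.

\section{Preliminaries}

\subsection{Notation}\label{notation}
We write $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$, so that $dd^c=\sqrt{-1}\partial\bar\partial$, and the Euclidean form on $\CC^2$ is $\omega_e=dd^c(r^2/2)$. For a K\"ahler form $\omega$ with metric $g$, the Ricci form is $\rho_\omega$ and $\Delta_\omega=\tr_\omega dd^c$. The Riemannian Laplacian is $\Delta_g=2\Delta_\omega$, and $\Delta_e$ is that of $g_e$.

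Extend $r$ to a smooth positive function on $X$. Tensors on the end are lifted to $\RR^4$ without comment. The notation $\xi=O(r^a)$ always includes derivatives: it means $|\partial^k\xi|\le C_kr^{a-k}$ for every $k$. The space of such smooth tensors on $X$ is $C^\infty_a$, and $C^{k,\alpha}_a$ is the corresponding weighted H\"older space.

Replacing $\omega_0$ by $\omega_1$ does not change $\PP$, and replaces the weighted norms by equivalent ones. \emph{We therefore assume that $\omega_0$ is SFK.} Its Ricci form is $\rho_0=O(r^{\delta_0-2})$. For an SFK metric $\omega$ we put $F=\log(\omega^2/\omega_0^2)$, so that
\begin{equation}\label{eqF}
dd^cF=\rho_0-\rho_\omega,\qquad \Delta_\omega F=\tr_\omega\rho_0,\qquad \tr_{\omega_0}\omega=e^F\tr_\omega\omega_0 .
\end{equation}

\subsection{Facts about the complex surface}\label{facts}
Since $J$ is parallel, $J-J_e=O(r^{\delta_0})$ for a constant complex structure $J_e$, which we take to be the standard one \cite{HL}.

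By \cite[Theorem~A and Section~3]{HRS}, there is a resolution $\pi:X\to Y$, where $Y$ is a normal affine surface and is the general fiber of a $\CC^*$-equivariant deformation of $\CC^2/\Gamma$. Two-dimensional quotient singularities deform only to quotient singularities \cite{EV}, so $Y$ has no others. Let $E=\bigcup E_j$ be the exceptional divisor of $\pi$, which may be empty. The points of $\pi(E)$ have disjoint neighborhoods of the form $\{|z|<3\}/G$, with $G\subset{\rm U}(2)$ finite and acting freely on $S^3$. Given one of these points, we write
\[
U_a=\pi^{-1}(\{|z|<a\}/G).
\]

The matrix $(E_j\cdot E_k)$ is negative definite. Consequently, if $\sum_j a_jE_j\cdot E_k\ge0$ for all $k$, then all $a_j\le0$, and strict inequalities give $a_j<0$ \cite[Lemma~3.41]{KM}. Let $s_j$ be the defining section of $\mathcal O(E_j)$, and fix a Hermitian metric on this bundle. The curves $E_j\subset U_3$ give a basis of $H^2(U_3,\RR)$. Also $H^1(U_3,\mathcal O)=0$, because quotient singularities are rational \cite[Proposition~5.15]{KM}. Hence every K\"ahler form $\omega$ on $U_3$ can be written on $U_3\setminus E$ as
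\begin{equation}\label{pot}
\omega=dd^c\Big(\phi+\sum_j b_j\log|s_j|^2\Big),\qquad \phi\in C^\infty(U_3).
\end{equation}
The coefficients are determined by $\int_{E_k}\omega=-2\pi\sum_jb_jE_j\cdot E_k$. Thus $b_j=b_j([\omega])$ is positive and depends linearly on the class.

Since $S^3/\Gamma$ is a rational homology sphere, $H^2(X,\RR)\cong H^2_c(X,\RR)$ carries an intersection form. If $\sigma$ is a closed $2$-form, $s$ is large, and $\alpha$ is any primitive of the restriction of $\sigma$ to $\{r=s\}$, then
\begin{equation}\label{stokes}
\int_{r\le s}\sigma\wedge\sigma=[\sigma]^2+\int_{r=s}\alpha\wedge d\alpha .
\end{equation}

\subsection{Two standard lemmas}

\begin{lemma}\label{reg}
Consider a K\"ahler structure $(J,g_0)$ on a ball in $\RR^4$, with $J$, $g_0$ and $g_0^{-1}$ bounded in every $C^k$. If $\omega$ is SFK and $\Lambda^{-1}\omega_0\le\omega\le\Lambda\omega_0$, then on any smaller ball $\omega$ is bounded in every $C^k$ in terms of these data.
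\end{lemma}
\begin{proof}
This is the usual bootstrap; compare \cite[Section~1]{CC}. In holomorphic coordinates on a ball of definite size, $\omega=dd^c\phi$ with $\phi$ bounded. The function $\log\det(\phi_{j\bar k})$ is bounded and $\omega$-harmonic, so the Krylov--Safonov theorem bounds it in a H\"older norm. A bound on $\phi$ and $dd^c\phi$, together with a H\"older bound on $\log\det(\phi_{j\bar k})$, gives an interior $C^{2,\alpha}$ bound on $\phi$ \cite{Wang}. Schauder estimates for the two equations give the rest.
\end{proof}

\begin{lemma}\label{asd}
Let $\omega\in\PP$, and let $\eta=O(r^{\delta_0})$ be a closed real $(1,1)$-form with $\tr_\omega\eta=0$. Then $\|\eta\|^2_{L^2(\omega)}=-[\eta]^2$.
\end{lemma}
\begin{proof}
The form $\eta$ is anti-self-dual, so $\eta+*_e\eta=O(r^{2\delta_0})$. As $d\eta=0$, this gives $\Delta_e\eta=O(r^{2\delta_0-2})$, and $2\delta_0-2<-4$. Expanding the Newtonian potential, we get $\eta=r^{-2}\eta_0+O(r^{-2-\epsilon})$ for some $\epsilon>0$ and some constant form $\eta_0$. Closedness gives $dr\wedge\eta_0=0$ everywhere, so $\eta_0=0$. The boundary term in \eqref{stokes} therefore tends to zero.
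\end{proof}

\section{Compactness I. Estimates away from the exceptional curves}\label{one}

\subsection{A pointwise inequality}
We say that a K\"ahler form $\theta$ has bisectional curvature at most $K$ if $R^\theta(v,\bar v,w,\bar w)\le K|v|_\theta^2|w|_\theta^2$ for all $(1,0)$-vectors $v,w$.

\begin{lemma}\label{key}
On a complex surface, let $\omega$ be SFK and let $\theta$ be a K\"ahler form with bisectional curvature at most $1$. Suppose that $f$ is a real function and $A\ge0$ a constant with
\begin{equation}\label{eqf}
dd^cf=\theta-\tfrac12\rho_\omega-A\omega .
\end{equation}
Then $P=e^f(|\partial f|_\omega^2+\tr_\omega\theta)$ satisfies
\[
\Delta_\omega e^f=P-2Ae^f,\qquad \Delta_\omega P\ge-4AP .
\]
\end{lemma}
\begin{proof}
Use normal coordinates for $\omega$ at a point, with $\theta_{j\bar k}=\theta_j\delta_{jk}$ there. Subscripts on functions, and a third subscript on $\theta$, denote derivatives. Put $H=\sum|f_j|^2$, $\tau=\tr_\omega\theta$ and $\Delta=\Delta_\omega$. The trace of \eqref{eqf} is $\Delta f=\tau-2A$. This gives the first formula, and also
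\begin{equation}\label{k0}
e^{-f}\Delta P=\Delta(H+\tau)+2\re\sum f_{\bar k}(H+\tau)_k+(H+\tau)^2-2A(H+\tau).
\end{equation}
The Bochner formula reads
\[
\Delta H=\sum\big(|f_{jk}|^2+|f_{j\bar k}|^2+R_{j\bar k}f_{\bar j}f_k\big)+2\re\sum f_{\bar k}\tau_k .
\]
By \eqref{eqf}, $R_{j\bar k}+2f_{j\bar k}=2(\theta_j-A)\delta_{jk}$. Therefore
\begin{equation}\label{k1}
\begin{split}
\Delta H+2\re\sum f_{\bar k}H_k+H^2={}&\sum|f_{jk}+f_jf_k|^2+\sum|f_{j\bar k}|^2\\
&+2\re\sum f_{\bar k}\tau_k+2\sum\theta_p|f_p|^2-2AH .
\end{split}
\end{equation}
The Chern--Lu formula is
\begin{equation}\label{CL}
\Delta\tau=\sum\theta_p^{-1}|\theta_{j\bar pk}|^2+\sum R_{p\bar p}\theta_p-\sum R^\theta_{j\bar jk\bar k}.
\end{equation}
The last sum is at most $\tau^2$, and $R_{p\bar p}\theta_p=2\theta_p^2-2f_{p\bar p}\theta_p-2A\theta_p\ge-f_{p\bar p}^2-2A\theta_p$. Hence
\begin{equation}\label{k2}
\Delta\tau+\tau^2\ge\sum\theta_p^{-1}|\theta_{j\bar pk}|^2-\sum|f_{j\bar k}|^2-2A\tau .
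\end{equation}
Substituting \eqref{k1} and \eqref{k2} into \eqref{k0}, we obtain
\begin{align*}
e^{-f}(\Delta P+4AP)&\ge\sum\theta_p^{-1}|\theta_{j\bar pk}|^2+4\re\sum f_{\bar k}\tau_k+2H\tau+2\sum\theta_p|f_p|^2\\
&=\sum_{j,k,p}\theta_p^{-1}\big|\theta_{j\bar pk}+\theta_{j\bar p}f_k+\theta_{k\bar p}f_j\big|^2\ge0 .
\end{align*}
The equality uses $\theta_{j\bar pk}=\theta_{k\bar pj}$, which holds because $\theta$ is closed.
\end{proof}

\subsection{A weight function}

\begin{lemma}\label{weight}
There are constants $\lambda,c,R_0>0$ and a plurisubharmonic function $\psi$ on $X$, smooth on $X\setminus E$, with the following properties.
\begin{enumerate}
\item Near $E$, the function $\psi-\sum c_j\log|s_j|^2$ is smooth, for constants $c_j>1/\lambda$. On $\{r\ge R_0\}$, we have $\psi=\log(1+r^{1/4})$.
\item For $R\ge R_0$, put $\psi_R=\psi-\frac14\log R+R^{-2}r^2$. On $\{r\le2R\}\setminus E$, the forms
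\[
\theta_R^\pm=\lambda\,dd^c\psi_R\pm\tfrac12\rho_0
\]
satisfy $\theta^\pm_R\ge cR^{-2}\omega_0$ and have bisectional curvature at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the model $\hat\omega=dd^c\log(1+r^{1/4})$ on $\{r\ge1\}\subset\CC^2$. It satisfies $\hat\omega=O(r^{-2})$ and $\hat\omega\ge cr^{-9/4}\omega_e$. Under the substitution $z=\zeta^{-8}(1,w)$ it becomes $dd^c\log(|\zeta|^2+(1+|w|^2)^{1/8})$, which is smooth and positive across $\zeta=0$. By ${\rm U}(2)$-invariance, $\hat\omega$ has bounded curvature. The Gauss equation for the diagonal in a product then bounds the bisectional curvature of $\hat\omega+2R^{-2}\omega_e$ from above, independently of $R$. Let $\hat g_R$ be the metric of this last form.

Now use the complex structure $J$ on the end of $X$. Since $J-J_e=O(r^{-1})$, we have $dd^c\log(1+r^{1/4})=\hat\omega+O(r^{-3})$. This is positive on $\{r\ge r_1\}$ for some large $r_1$. To extend the function inward, take the potentials \eqref{pot} of $\omega_0$, cut them off away from $E$, and add a large multiple of $|\pi|^2$, where $Y$ is embedded in affine space. We obtain a function $\psi'$ with logarithmic poles along $E$, such that $dd^c\psi'$ extends from $X\setminus E$ to a K\"ahler form on $X$. For small $\epsilon>0$, a regularized maximum on $\{r_1\le r\le3r_1\}$ joins $\epsilon\psi'+\log(1+(2r_1)^{1/4})$ to $\log(1+r^{1/4})$. This defines $\psi$.

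Consider $\theta=dd^c\psi_R+t\rho_0$ with $|t|\le1$. On $\{3r_1\le r\le2R\}$ we have, uniformly in $R$ and $t$,
\[
\theta(\cdot,J\cdot)=\hat g_R+O(r^{-3}),\qquad \hat g_R=O(r^{-2}),\qquad \hat g_R\ge cr^{-9/4}g_e .
\]
So $\theta(\cdot,J\cdot)$ lies between $\frac12\hat g_R$ and $2\hat g_R$ outside a fixed compact set. There we use the schematic formula $Rm=\partial^2g+g^{-1}*\partial g*\partial g$. It shows that $Rm(V,JV,JW,W)$ differs from its value for $(\hat g_R,J_e)$ by at most
\[
Cr^{-9/2}|V|_e^2|W|_e^2\le C'|V|_\theta^2|W|_\theta^2 .
\]
On the fixed compact set, $\theta$ is $C^2$-close to the K\"ahler form extending $dd^c\psi$, once $R$ is large and $t$ is small. For such $R$ and $t$, it follows that on all of $\{r\le2R\}\setminus E$ we have $\theta\ge cR^{-2}\omega_0$ and a uniform upper bound on the bisectional curvature. Finally, take $\lambda$ large and $t=\pm1/(2\lambda)$.
\end{proof}

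\subsection{The radius of a metric}

\begin{definition}
For an SFK metric $\omega\in\PP$, let $R(\omega)$ be the least $R\ge R_0$ such that
\begin{equation}\label{radius}
|\omega-\omega_0|_{g_0}\le\tfrac12(r/R)^{\delta_0}\qquad\text{on }\{r\ge R\}.
\end{equation}
\end{definition}

This is finite by the definition of $\PP$. In the rest of this section $R=R(\omega)$, and constants do not depend on $\omega$. We first show that the rate in \eqref{radius} improves by itself.

\begin{proposition}\label{decay}
For every $a>-2$ and $k\ge0$,
\[
|\partial^k(\omega-\omega_0)|\le C(a,k)\,r^{-k}(r/R)^a\qquad\text{on }\{r\ge2R\}.
\]
\end{proposition}
\begin{proof}
Rescale the coordinates and the metrics so that $R=1$. The bounds on $g_0-g_e$, $J-J_e$ and $\rho_0$ persist. Put $\sigma=\omega-\omega_0$ and fix $\delta\in(\delta_0,-1)$. On $\{r\ge1\}$ we have $\frac12\omega_0\le\omega\le\frac32\omega_0$. Lemma~\ref{reg}, applied on balls of radius comparable to $r$, gives $\sigma=O(1)$ on $\{r\ge2\}$. Interpolating with \eqref{radius}, we get $\sigma=O(r^\delta)$, and hence $F=O(r^\delta)$.

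We will use the following observation twice. If $\xi=O(r^\delta)$, and $\Delta_e\xi=O(r^{a-2})$ for all $a>-2$, then $\xi=O(r^a)$ for all $a>-2$. Indeed, $\Delta_er^a=a(a+2)r^{a-2}$ is negative for $-2<a<0$. So the maximum principle gives $|\xi|\le Cr^a$, and interpolation gives the derivatives with an arbitrarily small loss in $a$.

Since $\tr_{\omega_0}\rho_0=0$, equation \eqref{eqF} gives $\Delta_eF=O(r^{2\delta-2})$. As $2\delta<-2$, we conclude that $F=O(r^a)$ for all $a>-2$. The $g_0$-self-dual part of $\sigma$ is $\frac12(\tr_{\omega_0}\sigma)\omega_0$, and $\tr_{\omega_0}\sigma=e^F-1+O(r^{2\delta})$. Hence $\sigma+*_e\sigma=O(r^a)$. Since $d\sigma=0$, it follows that $\Delta_e\sigma=O(r^{a-2})$, and the observation applies to the components of $\sigma$.
\end{proof}

\begin{proposition}\label{inner}
On $\{r\le2R\}\setminus E$,
\[
e^{|F|}+\tr_\omega\omega_0\le Ce^{-2\lambda\psi_R}.
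\]
\end{proposition}
\begin{proof}
Put $f^\pm=\lambda\psi_R\pm F/2$. By Proposition~\ref{decay}, on the boundary $\{r=2R\}$ we have
\[
|f^\pm|\le C,\qquad |\partial f^\pm|_\omega^2+\tr_\omega\theta_R^\pm\le CR^{-2}.
\]
Now $\Delta_\omega f^\pm=\tr_\omega\theta_R^\pm\ge0$, and $f^\pm\to-\infty$ along $E$. So $f^\pm\le C$, that is, $|F|\le C-2\lambda\psi_R$. In particular $f^+\ge2\lambda\psi_R-C$.

By \eqref{eqF}, Lemma~\ref{key} applies with $f=f^+$, $\theta=\theta_R^+$ and $A=0$. Thus $P$ is subharmonic. It tends to zero along $E$ because $\lambda c_j>1$. Hence $P\le CR^{-2}$, and
\[
cR^{-2}\tr_\omega\omega_0\le\tr_\omega\theta^+_R\le e^{-f^+}P\le CR^{-2}e^{-2\lambda\psi_R}.\qedhere
\]
\end{proof}

\section{Compactness II. The radius is bounded}\label{two}

\begin{proposition}\label{bounded}
If $\omega_i\in\PP$ are SFK metrics whose classes $\kappa_i$ are bounded in $H^2(X,\RR)$, then the radii $R_i=R(\omega_i)$ are bounded.
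\end{proposition}

The proof occupies this section.

\subsection{A monotonicity inequality}

\begin{lemma}\label{mono}
Let $(X,g,\omega)$ be an SFK surface. Let $u$ be a smooth proper function, bounded below, with $\Delta_gu=4$. Suppose that
\[
\epsilon=2\|\rho_\omega\|_{L^2}\|\omega-dd^cu\|_{L^2}
\]
is finite. Then for every regular value $T$ of $u$ and every $L>0$,
\[
24L\,\Vol\{u<T-L\}\le e^{L\sqrt{3\epsilon}}\Big(1+\int_{u=T}|\nabla u|^3\Big).
\]
\end{lemma}
\begin{proof}
Let $S=\nabla^2u-g$, which is trace-free, and let $n=\nabla u/|\nabla u|$. Define
\[
V(t)=\Vol\{u<t\},\qquad Q(t)=\int_{u<t}\dv(|\nabla u|^2\nabla u),\qquad Z(t)=\int_{u<t}\dv(S\nabla u).
\]
The critical set of $u$ has measure zero, since $\Delta_gu\ne0$. So by the coarea formula these functions are locally absolutely continuous. At regular values,
\[
4V=\int_{u=t}|\nabla u|,\qquad Q=\int_{u=t}|\nabla u|^3,\qquad Z=\int_{u=t}|\nabla u|\,S(n,n).
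\]
From $\dv(|\nabla u|^2\nabla u)=6|\nabla u|^2+2S(\nabla u,\nabla u)$ we get
\begin{equation}\label{Q}
Q'=24V+2Z .
\end{equation}
The Bochner formula says that $\dv(S\nabla u)=|S|^2+\Ric(\nabla u,\nabla u)$. Hence, for almost every $t$,
\[
Z'=\int_{u=t}\frac{|S|^2}{|\nabla u|}+\int_{u=t}\Ric(\nabla u,n).
\]
The Ricci tensor is divergence-free, trace-free and $J$-invariant. So the last integral equals
\[
\int_{u<t}\langle\Ric,\nabla^2u\rangle=2\int_{u<t}\langle\rho_\omega,dd^cu-\omega\rangle\ge-\epsilon .
\]
Since $S$ is trace-free, $S(n,n)^2\le\frac34|S|^2$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{Z}
Z^2\le\tfrac34\,Q\,(Z'+\epsilon).
\end{equation}

We claim that $Z\ge-\sqrt{3\epsilon Q}$. Otherwise, let $I$ be a maximal open interval on which this fails. It has a finite left endpoint, because $Z=Q=0$ below $\min u$. The function $Z^2-3\epsilon Q$ vanishes at that endpoint and is positive on $I$. But on $I$ we have $Z<0$, and \eqref{Z} gives $Z'\ge3\epsilon$. Then by \eqref{Q},
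\[
(Z^2-3\epsilon Q)'=2Z(Z'-3\epsilon)-72\epsilon V\le0 .
\]
This contradiction proves the claim.

It follows that $Q'\ge24V-\sqrt{3\epsilon}\,(1+Q)$. Multiply by $e^{t\sqrt{3\epsilon}}$ and integrate over $[T-L,T]$.
\end{proof}

\subsection{The blow-down}
Suppose that $R_i\to\infty$ along a subsequence. For the rest of this section we replace $\omega_i$ by $R_i^{-2}\omega_i$, and $x,r$ by $x/R_i,r/R_i$, without changing notation. The rescaled background structures converge smoothly to $(J_e,\omega_e)$ on compact subsets of $\CC^2\setminus\{0\}$, and $\psi_{R_i}\to\frac14\log r+r^2$.

By Propositions~\ref{decay} and~\ref{inner} and \eqref{eqF}, the $\omega_i$ are uniformly equivalent to $\omega_e$ on $\{r\ge s\}$, for each $s>0$ and all large $i$. By Lemma~\ref{reg}, a subsequence converges in $C^\infty_{loc}(\CC^2\setminus\{0\})$ to an SFK metric $\omega$. It is asymptotic to $\omega_e$ at infinity, and satisfies
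\begin{equation}\label{logs}
\big|\log(\omega^2/\omega_e^2)\big|\le C(1+|\log r|),\qquad \log\tr_\omega\omega_e\le C(1+|\log r|).
\end{equation}

\begin{lemma}\label{ui}
There are smooth functions $u_i$ on $X$ with $\Delta_{g_i}u_i=4$ such that
\begin{enumerate}
\item $u_i=r^2/2+O(r^{2+\delta_0})$ for large $r$, uniformly in $i$;
\item $\epsilon_i=2\|\rho_{\omega_i}\|_{L^2}\|\omega_i-dd^cu_i\|_{L^2}\to0$;
\item a subsequence converges in $C^\infty_{loc}(\CC^2\setminus\{0\})$ to a function $u$ with $dd^cu=\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $0<2+\delta_0<1$, the operator $\Delta_e:C^{2,\alpha}_{2+\delta_0}\to C^{0,\alpha}_{\delta_0}$ on $\{r\ge\ell\}$ has a right inverse. (Extend to $\RR^4$ and use the kernel $N(x-y)-N(y)$, where $N$ is the Newtonian kernel.) By scaling, its norm is independent of $\ell$. Proposition~\ref{decay} gives $g_i-g_e=O(r^{\delta_0})$ uniformly on $\{r\ge2\}$. So for a fixed large $\ell$, the operators $\Delta_{g_i}$ also have uniformly bounded right inverses. This yields $\Gamma$-invariant solutions $w_i=r^2/2+O(r^{2+\delta_0})$ of $\Delta_{g_i}w_i=4$ on $\{r\ge2\ell\}$, with uniform constants. Extend $w_i$ by zero to $X$, using a fixed cutoff on $\{2\ell\le r\le3\ell\}$.

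The functions $q_i=4-\Delta_{g_i}w_i$ are uniformly bounded and supported in $\{r\le3\ell\}$. This set has bounded $g_i$-volume, by \eqref{stokes} and the bounds for $\omega_i$ on its boundary. Hence $\|q_i\|_{L^1(g_i)}\le C$. Let $v_i\in C^\infty_{\delta_0}$ solve $\Delta_{g_i}v_i=q_i$ (see \cite[Section~8.3]{Joyce}), and put $u_i=w_i+v_i$.

To bound $v_i$ uniformly we use Stampacchia's truncation. Testing the equation against $v_{i,k}=\max(-k,\min(v_i,k))$ gives $\int_X|\nabla v_{i,k}|^2\le Ck$. By the Euclidean Sobolev inequality on $\{r\ge s\}$, the set $\{r\ge s,\ |v_i|\ge k\}$ has volume at most $C(s)k^{-2}$. So $v_i$ is bounded in $L^1_{loc}(\CC^2\setminus\{0\})$, and by elliptic estimates in $C^\infty_{loc}$. On $\{r\ge3\ell\}$ it is harmonic and tends to zero, so it is uniformly bounded there. This proves (1) and the convergence in (3).

Lemma~\ref{asd} applies to $\rho_{\omega_i}$ and to $\omega_i-dd^cu_i$. It gives
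\[
\|\rho_{\omega_i}\|^2_{L^2}=-4\pi^2c_1(X)^2,\qquad \|\omega_i-dd^cu_i\|_{L^2}^2=-R_i^{-4}\kappa_i^2\to0 .
\]
This proves (2), and shows that $dd^cu=\omega$.
\end{proof}

The function $u$ extends to a plurisubharmonic function on $\CC^2$. As $s\to0$, the quantity
\[
\nu(s)=\int_{r=s}d^c\log r\wedge\omega=s^{-2}\int_{r<s}\omega_e\wedge dd^cu
\]
decreases to a constant multiple of the Lelong number of $u$ at the origin.

\begin{lemma}\label{lelong}
We have $\nu(s)\to0$ as $s\to0$.
\end{lemma}
\begin{proof}
Suppose that the Lelong number is positive. Then $u\to-\infty$ at the origin. Since $u$ is locally bounded elsewhere, the measure $(dd^cu)^2$ is defined on $\CC^2$. Its Lelong number at the origin is at least the square of that of $dd^cu$ \cite[Chapter~III, \S7]{Demailly}, so it has an atom there. Thus there is $m>0$ with $\int_{r=s}d^cu\wedge\omega\ge m$ for every $s>0$.

By Lemma~\ref{ui}(1), we can fix a large $T$ which is a regular value of every $u_i$, and for which $\int_{u_i=T}|\nabla u_i|^3\le C$. (By the maximum principle, the whole level set lies in the region where (1) holds.) Given $L$, choose $s$ so that $u<T-L$ on $\{r=s\}$. For large $i$, the maximum principle gives $u_i<T-L$ on the compact subset $\{r\le s\}$ of $X$. Hence
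\[
2\Vol\{u_i<T-L\}\ge\int_{r\le s}\omega_i^2=\int_{r\le s}dd^cu_i\wedge\omega_i=\int_{r=s}d^cu_i\wedge\omega_i\ge\frac m{|\Gamma|}-o(1).
\]
Apply Lemma~\ref{mono} and let $i\to\infty$. Since $\epsilon_i\to0$, we obtain $12Lm/|\Gamma|\le1+C$. This is false for large $L$.
\end{proof}

\begin{lemma}\label{flat}
We have $\omega=\omega_e$.
\end{lemma}
\begin{proof}
We first prove a maximum principle on $\CC^2\setminus\{0\}$: \emph{if $h$ is smooth, $\Delta_\omega h\ge0$, $h\le C(1+|\log r|)$, and $h\to0$ at infinity, then $h\le0$.}

Given $\epsilon>0$, let $\gamma$ be a smooth convex function which vanishes on $(-\infty,\epsilon]$ and has $0<\gamma'\le1$ elsewhere. Then $\tilde h=\gamma(h)\ge0$ is subharmonic and vanishes for large $r$. Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\le-2$ and $\chi(t)=1+t$ for $t\ge-1/2$. The cutoff $\chi_L=\chi(L^{-1}\log r)$ is plurisubharmonic. Fix $s<1$ and let $L$ be large. On $\{r\le s\}$, the positive measure $dd^c\chi_L\wedge\omega$ has mass $\nu(s)/L$, and $\tilde h\le CL$ on its support. On $\{r\ge s\}$, it equals $L^{-1}dd^c\log r\wedge\omega$. Therefore
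\[
\int\chi_L\,dd^c\tilde h\wedge\omega=\int\tilde h\,dd^c\chi_L\wedge\omega\le C\nu(s)+C(s)/L .
\]
Let $L\to\infty$ and then $s\to0$. By Lemma~\ref{lelong}, $\tilde h$ is harmonic. It is nonnegative and vanishes somewhere, so it vanishes identically. Thus $h\le\epsilon$, which proves the principle.

By \eqref{logs}, the principle applies to the harmonic functions $\pm\log(\omega^2/\omega_e^2)$. So $\omega^2=\omega_e^2$, and $\omega$ is Ricci-flat. For $\tau=\tr_\omega\omega_e$, formula \eqref{CL} and the Cauchy--Schwarz inequality now give $\Delta_\omega\log\tau\ge0$. Applying the principle to $\log(\tau/2)$, we get $\tau\le2$. The eigenvalues of $\omega_e$ with respect to $\omega$ thus have product $1$ and sum at most $2$, so both equal $1$.
\end{proof}

\subsection{Completion of proof of Proposition~\ref{bounded}}
In the rescaled picture, condition \eqref{radius} with $R_i/2$ in place of $R_i$ says that $\omega_i$ differs from the background by at most $\frac12(2r)^{\delta_0}$ on $\{r\ge\frac12\}$. By Proposition~\ref{decay} with $a<\delta_0$, this holds on $\{r\ge r_2\}$ for some $r_2$ independent of $i$. By Lemma~\ref{flat}, it holds on $\{\frac12\le r\le r_2\}$ for large $i$. This contradicts the minimality of $R_i$.\qed

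\section{Compactness III. Estimates near the exceptional curves}\label{three}

We return to the unscaled sequence of Theorem~\ref{main}. By Propositions~\ref{decay}, \ref{inner} and~\ref{bounded}, the $\omega_i$ are uniformly equivalent to $\omega_0$ outside any neighborhood of $E$. By Lemma~\ref{reg}, they are bounded in $C^\infty_{loc}(X\setminus E)$. It remains to treat each of the neighborhoods $U_1$ of Section~\ref{facts}. Throughout, $i$ is large and constants do not depend on $i$.

\subsection{Potentials and a barrier}

\begin{lemma}\label{local}
On $\overline{U_1}$ we can write $\omega_i=\beta_i+dd^c\varphi_i$, where the $\beta_i$ converge smoothly to a K\"ahler form, and the $\varphi_i$ are smooth functions with $|\varphi_i|+|d\varphi_i|\le C$ on $\partial U_1$.
\end{lemma}
\begin{proof}
Since $\kappa_\infty\in\KK$, it contains a K\"ahler form $\beta$. Let $\phi_\beta$ and $\phi_i$ be the smooth functions given by \eqref{pot} for $\beta$ and $\omega_i$. The forms $\beta_i=dd^c(\phi_\beta+\sum b_j(\kappa_i)\log|s_j|^2)$ extend smoothly across $E$ and converge to $\beta$. Put $\varphi_i=\phi_i-\phi_\beta$.

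We are still free to change $\phi_i$ by a pluriharmonic function. The potential $p_i=\phi_i+\sum b_j(\kappa_i)\log|s_j|^2$ defines a $G$-invariant plurisubharmonic function on $\{|z|<3\}$. By Stokes' theorem, the mass of $\Delta_ep_i$ on $\{|z|<2\}$ is a multiple of $\int_{|z|=2}d^c|z|^2\wedge\omega_i$, which is bounded. So the Newtonian potential $p_i'$ of this measure is bounded in $C^\infty_{loc}(\{0<|z|<2\})$. The form $dd^c(p_i-p_i')$ has harmonic coefficients on $\{|z|<2\}$. These are bounded on $\{|z|=7/4\}$, and hence inside. By the Poincar\'e and Dolbeault lemmas, this form equals $dd^cp_i''$ on $\{|z|<3/2\}$, with $p_i''$ bounded in $C^1$. The function $p_i-p_i'-p_i''$ is pluriharmonic. Its $G$-average is the real part of an invariant holomorphic function, so it is smooth on $U_{3/2}$. Subtract this average from $\phi_i$.
\end{proof}

A function on $\overline{U_1}\setminus E$ which is $\omega_i$-subharmonic and bounded above is at most its maximum on $\partial U_1$. To see this, add $\epsilon\psi$ and let $\epsilon\to0$. The next lemma is the only place where minimality is used.

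\begin{lemma}\label{barrier}
There is $c>0$ such that $\Delta_{\omega_i}|z|^2\ge c$ on $U_1\setminus E$.
\end{lemma}
\begin{proof}
The invariant form $(dz_1\wedge dz_2)^{\otimes|G|}$ defines a meromorphic section of $K_X^{|G|}$ on $U_3$, with divisor $|G|\sum a_jE_j$. By minimality and adjunction, $K_X\cdot E_k\ge0$ for all $k$, so all $a_j\le0$. Hence the flat volume form $(dd^c|z|^2)^2$ dominates a positive multiple of $\omega_0^2$ on $U_1\setminus E$. It follows that each function
\[
h_i=\log\frac{\omega_i^2}{(dd^c|z|^2)^2}
\]
is bounded above. It is $\omega_i$-harmonic because $\omega_i$ is SFK, and it is uniformly bounded on $\partial U_1$. So $h_i\le C$. The arithmetic-geometric mean inequality gives $\Delta_{\omega_i}|z|^2\ge2e^{-h_i/2}\ge c$.
\end{proof}

\begin{proposition}\label{core}
On $U_1$ we have $C^{-1}\omega_0\le\omega_i\le C\omega_0$.
\end{proposition}
\begin{proof}
Fix $A$ so large that on $\overline{U_1}$ the forms $\theta^\pm=A\beta_i\pm\frac12\rho_0$ satisfy $\theta^\pm\ge\omega_0$ and have bisectional curvature at most $1$. Put $F=\log(\omega_i^2/\omega_0^2)$ and $f^\pm=\pm F/2-A\varphi_i$. Then
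\[
\Delta_{\omega_i}f^\pm=\tr_{\omega_i}\theta^\pm-2A\ge-2A .
\]
By Lemma~\ref{barrier}, the functions $f^\pm+2Ac^{-1}|z|^2$ are subharmonic on $U_1\setminus E$. Hence $f^\pm\le C$, that is, $|F|\le C+2A\varphi_i$. On the other hand, $\Delta_{\omega_0}\varphi_i\ge-\tr_{\omega_0}\beta_i\ge-C$, so $\varphi_i\le C$. Thus $F$ and $\varphi_i$ are uniformly bounded.

Lemma~\ref{key} applies on $\overline{U_1}$ with $f=f^+$ and $\theta=\theta^+$. It gives
\[
\Delta_{\omega_i}(P+5Ae^f)\ge A(P-10Ae^f).
\]
The function $P+5Ae^f$ is uniformly bounded on $\partial U_1$, and at an interior maximum we have $P\le10Ae^f\le C$. So $P\le C$ on $U_1$, and therefore $\tr_{\omega_i}\omega_0\le C$. The opposite bound follows from \eqref{eqF}.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{main}}
The $\omega_i$ are now uniformly equivalent to $\omega_0$ on all of $X$. By Lemma~\ref{reg}, they are bounded in $C^\infty_{loc}(X)$. Fix $a\in(-2,\delta_0)$. By Propositions~\ref{decay} and~\ref{bounded}, $\omega_i-\omega_0$ is bounded in $C^{k}_a$ for every $k$. The inclusion $C^{k+1}_a\subset C^{k,\alpha}_{\delta_0}$ is compact, so a diagonal subsequence converges in every $C^{k,\alpha}_{\delta_0}$. The limit $\omega_\infty$ of the $\omega_i$ is positive, closed and scalar-flat, and it lies in $\PP$. Its periods are the limits of those of $\omega_i$, so $[\omega_\infty]=\kappa_\infty$.\qed

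\end{document}
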